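\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{enumerate}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand*\diff{\mathop{}\!\mathrm{d}}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{remark}[definition]{Remark}

\title{\Large\textbf{Exit rates of fractional SDEs:\\ Hurst regularity and a phase transition at $H=1/2$}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An SDE with Lipschitz drift and additive fractional noise is killed when it leaves a bounded convex subset of $\R^d$. We prove that its survival probability has an exponential rate $\kappa(H)$ for every Hurst parameter $H\in(0,1)$, under a nearly necessary condition on the range of the drift when $H<\frac12$. This rate is continuous in $H$ away from $\frac12$. At $\frac12$ it jumps in general, on both sides. We express its one-sided limits, and the crossover at $|H-\frac12|\asymp1/\log T$, through principal eigenvalues of Markovian generators.

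We then describe the ergodic means of the solution conditioned to survive. For a double-well drift, they become random as soon as $H$ crosses $\frac12$: the conditioned process loses its ergodicity, and in dimension $d\ge2$ it breaks a continuous symmetry.

The proofs rest on a stationary control problem with a spectral cost, and on an infrared bound for its minimisers.
\end{abstract}

\noindent\textbf{MSC2020 subject classification:} 60G22, 60H10, 60F10, 82B26.

\section{Introduction}

Let $W$ be a two-sided Brownian motion in $\R^d$. For $H\in(0,1)$, the Mandelbrot--Van Ness formula
\begin{equation}\label{eq:fbm}
B^H_t=\int_\R\big(k_H(t-s)-k_H(-s)\big)\diff W_s,\qquad k_H(t)=\frac{t_+^{\alpha}}{\Gamma(1+\alpha)},\qquad \alpha=H-\tfrac12,
\end{equation}
defines a fractional Brownian motion (fBm). We study the equation
\begin{equation}\label{eq:sde}
Y^H_t=y+\int_0^tb(Y^H_s)\diff s+B^H_t
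\end{equation}
up to its exit time $\tau^H$ from a bounded convex open set $D\ni y$.

In practice $H$ is only known approximately. One therefore wants to know which predictions of \eqref{eq:sde} are stable under a small change of $H$, and in particular when the Markovian model $H=\frac12$ can replace a fractional one. Richard and Talay \cite{RT} proved Lipschitz estimates at $H=\frac12$, in dimension one, for marginal laws on bounded time intervals and for Laplace transforms of first passage times. Their Laplace parameter stays above a threshold, so that the tail of the passage time is not seen. Haress and Richard \cite{HR} removed the time horizon for contractive drifts, and showed that the solutions, their ergodic means and the invariant measure of \cite{Hairer} are H\"older continuous in $H$. These two works lead to the question of how the long time behaviour of the exit time depends on $H$.

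For $H=\frac12$, the probability $\PP(\tau^H>T)$ decays at a rate given by a principal eigenvalue, and the process conditioned to survive becomes an ergodic diffusion \cite{DV,Pinsky85}. For $H\neq\frac12$, the results that we know of on the existence of a rate concern centred Gaussian processes in symmetric sets: see \cite{LL} for the fBm and \cite{FFM} for stationary processes. The latter work also proves that the rate is continuous in the spectral measure, and lists the case of an asymmetric interval as open. Escape from a potential well was studied numerically in \cite{SGCSM}.

\medskip

In the first part of this paper, we prove that $\kappa(H)=-\lim_{T\to\infty}\frac1T\log\PP(\tau^H>T)$ exists and is continuous on $(0,1)\setminus\{\frac12\}$ (Theorem \ref{thm:rate}). The drift need not be contractive, symmetric or a gradient. To describe what happens at $\frac12$, let $\lambda(p)$ be the principal Dirichlet eigenvalue of $-\frac12\Delta-b\cdot\nabla+p\cdot b$ in $D$, for $p\in\R^d$. Theorem \ref{thm:jump} states that
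\begin{equation}\label{eq:three}
\lim_{H\uparrow1/2}\kappa(H)=\max_p\lambda(p),\qquad
\kappa(\tfrac12)=\lambda(0),\qquad
\lim_{H\downarrow1/2}\kappa(H)=\min_p\big\{\lambda(p)+\tfrac12|p|^2\big\}.
\end{equation}
These three numbers are distinct whenever $\nabla\lambda(0)\ne0$. This is already the case for the fractional Ornstein--Uhlenbeck process in an asymmetric interval.

The mechanism is the following. We show that $\kappa(H)$ is the least cost of a stationary adapted force which keeps the solution in $\overline D$, when frequency $\omega$ is charged at the price $|\omega|^{2H-1}$. This price is continuous in $H$, except at $\omega=0$: a constant force is free for $H>\frac12$ and forbidden for $H<\frac12$. The link between entropy and control goes back to F\"ollmer \cite{Follmer}, see also \cite{BD,Lehec}, and control formulas for principal eigenvalues are classical \cite{Holland}. Here no semigroup is available, and the work consists in turning a stationary control for one value of $H$ into a finite-horizon control for nearby values.

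\medskip

The second part concerns the process conditioned to survive. For $H$ slightly larger than $\frac12$, its occupation measure is close to that of a conditioned Brownian SDE with drift $b+p$, where $p$ is one of the minimisers in \eqref{eq:three} (Theorem \ref{thm:means}). When there are several minimisers, the process does not average over them. For the drift $\beta(1-|x|^2)x$ in a ball, with $\beta$ large, we deduce that the ergodic mean of the drift vanishes for all $H\le\frac12$, whereas for $H$ slightly above $\frac12$ it stays away from zero and points in a uniformly random direction (Corollary \ref{cor:ssb}).

For $H>\frac12$, the cost of a force is a ferromagnetic energy with couplings $|t-s|^{-2H}$. So this transition is analogous to the one found by Dyson \cite{Dyson}, and \eqref{eq:three} is analogous to the Lebowitz--Penrose limit \cite{LP}. For lattice spin systems, Biskup, Chayes and Crawford \cite{BCC} used the infrared bounds of \cite{FILS} to transfer mean-field transitions to barely summable interactions, and we follow the same idea. Those bounds come from reflection positivity, which we do not have. We obtain a substitute by cutting a minimiser into blocks and pasting independent copies of them (Proposition \ref{prop:ir}).

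\paragraph{Consequences for modelling.} If $\nabla\lambda(0)\ne0$, the Markovian model gives the correct logarithmic tail of the exit time, as $H\to\frac12$ and $T\to\infty$, if and only if $|H-\frac12|\log T\to0$ (Remark \ref{rk:proxy}). Thus the stability found in \cite{RT,HR} does not extend to exit rates, even for contractive drifts.

\paragraph{Organisation of the paper.} Section \ref{sec:controls} introduces the control problem and two approximation lemmas. The results on the exit rate are stated and proven in Section \ref{sec:rate}, and those on ergodic means in Section \ref{sec:means}. Appendix \ref{app:sob} collects Sobolev estimates, and Appendix \ref{app:neutral} contains the construction needed for $H<\frac12$.

\paragraph{Notations.} We always write $\alpha=H-\frac12$ and $\alpha_n=H_n-\frac12$. The drift $b:\R^d\to\R^d$ and a potential $f:\R^d\to\R$ are bounded and Lipschitz; only their values on $\overline D$ matter. Constants $C$ may depend on $D,y,b,f$, and are uniform for $H$ in compact subsets of $(0,1)$. We set $\hat g(\omega)=\int e^{-i\omega t}g(t)\diff t$. The homogeneous Sobolev space $\dot\HH^s$ has squared norm $\|g\|_s^2=\frac1{2\pi}\int|\omega|^{2s}|\hat g|^2\diff\omega$, and $\HH^s$ is the inhomogeneous space. Dots denote distributional derivatives in time. Finally, $\rho$ is a smooth probability density supported in $[0,1]$, and $\rho_\eps=\eps^{-1}\rho(\cdot/\eps)$.

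\section{Stationary controls and their approximation}\label{sec:controls}

We assume throughout that
\begin{equation}\label{eq:A}
0\ \text{lies in the interior of the convex hull of } b(D). \tag{A}
\end{equation}
This holds for instance if $b$ has a nondegenerate zero in $D$. By \eqref{eq:A}, we can fix $c_0,r>0$ and finitely many points $z_i$ such that the closed balls $\overline B(y,2r)$ and $\overline B(z_i,r)$ lie in $D$, and
\begin{equation}\label{eq:zi}
\forall e\in\R^d,\ \exists i:\qquad e\cdot b\le-2c_0|e|\quad\text{on }\overline B(z_i,r).
\end{equation}

\subsection{Admissible pairs}

For a stationary random distribution $\xi$ with finite second moments, let $S_\xi$ be the even measure such that $\EE|\xi(\varphi)|^2=\int|\hat\varphi|^2\diff S_\xi$ for real test functions $\varphi$. We do not centre $\xi$. For instance, $S_{\dot B^H}$ has density $\frac d{2\pi}|\omega|^{-2\alpha}$. For $s\in\R$ and $\ell\ge1$, set
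\[
[\xi]_s^2=\int|\omega|^{2s}\diff S_\xi,\qquad [\xi]_{s,\ell}^2=\int\big(|\omega|+\ell^{-1}\big)^{2s}\diff S_\xi,
\]
where $0^{2s}$ equals $0$, $1$ or $\infty$ according to whether $s>0$, $s=0$ or $s<0$. These quantities are log-convex in $s$, and they obey the triangle inequality for jointly stationary distributions. If $\xi$ is a square integrable process and $0<s<1$, then
\begin{equation}\label{eq:gagliardo}
[\xi]_s^2=\frac{C_s}2\int_\R\frac{\EE|\xi_t-\xi_0|^2}{|t|^{1+2s}}\diff t,\qquad C_s=\frac{\Gamma(1+2s)\sin(\pi s)}\pi .
\end{equation}

\begin{definition}
Let $W$ be a two-sided Brownian motion and $(X_t)_{t\in\R}$ a continuous process with values in $\overline D$, on any probability space. The pair $(X,W)$ is \emph{admissible} if the law of $(X_{t+\cdot},W_{t+\cdot}-W_t)$ does not depend on $t$, and if the increments of $W$ after any time $t$ are independent of $\mathcal F_t=\sigma(X_s,W_s-W_{s'}:s,s'\le t)$. Its \emph{control} and its \emph{cost} for the parameter $H$ are
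\[
u=\dot X-b(X)-\dot B^H,\qquad J_H=\EE f(X_0)+\tfrac12[u]_\alpha^2 .
\]
\end{definition}

By the ergodic theorem, the limits
\[
\pi^X=\lim_{L\to\infty}\frac1L\int_0^L\delta_{X_t}\diff t=\lim_{L\to\infty}\frac1L\int_{-L}^0\delta_{X_t}\diff t
\]
exist and agree almost surely. We call $m=-\pi^X(b)$ the \emph{mean force}. Since $\frac1L\int_0^Lu\to m$ in $L^2$, we have $S_u(\{0\})=\EE|m|^2$.

\begin{remark}\label{rk:cond}
The measure $\pi^X$ is shift invariant and $\mathcal F_t$-measurable for every $t$. Hence conditioning on $\pi^X$ almost surely produces an admissible pair, for which $\pi^X$ is deterministic and equals the law of $X_0$. The cost is the average of the conditional costs. In particular, almost all the pairs obtained by conditioning a minimiser of $J_H$ are minimisers.
\end{remark}

As $X$ and $b(X)$ are bounded, the identity $\dot X=u+b(X)+\dot B^H$ gives $S_u([-1,1])\le C$ and $\omega^2S_X\le3(S_u+S_{b(X)}+S_{\dot B^H})$. Together with \eqref{eq:gagliardo}, this yields for $0<\gamma<H$
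\begin{equation}\label{eq:apriori}
[u]_{\alpha,1}\le C(1+[u]_\alpha),\qquad [X]_{\gamma,1}+[b(X)]_{\gamma,1}\le C(H-\gamma)^{-1/2}(1+[u]_{\alpha,1}).
\end{equation}

\subsection{Bounded versions of the noise}

We first remove the long memory of the fBm. Fix a smooth function $\phi$ equal to $1$ on $(-\infty,\frac12]$ and to $0$ on $[1,\infty)$. For $L\ge1$, let
\[
Z^{H,L}_t=\int_{t-L}^tk_H(t-s)\,\phi\Big(\frac{t-s}L\Big)\diff W_s,\qquad \zeta^{H,L}=\dot B^H-\dot Z^{H,L}.
\]
Both processes are stationary, and $\EE|Z^{H,L}_0|^2\le CL^{2H}$. The second one is the moving average with kernel $L^{\alpha-1}g_H(\cdot/L)$, where $g_H=(k_H(1-\phi))'$. All derivatives of $g_H$ of positive order are integrable, and $\hat g_H=(i\omega)^{-\alpha}-i\omega\,\widehat{k_H\phi}$. Therefore
\begin{equation}\label{eq:kernels}
|\hat g_H(\omega)|\le C|\omega|^{-\alpha}(1+|\omega|)^{-2},\qquad|\widehat{k_H\phi}(\omega)|\le C(1+|\omega|)^{-1-\alpha},
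\end{equation}
and both transforms are continuous in $H$ for each $\omega\neq0$. By scaling,
\begin{equation}\label{eq:zeta}
[\zeta^{H,L}]_\alpha^2\le CL^{-1},\qquad[\zeta^{H,L}]_0^2\le CL^{2\alpha-1},\qquad[\zeta^{H,L}]_{1,1}\le C .
\end{equation}

The next lemma confines a Gaussian process to a ball by means of a regular adapted correction.

\begin{lemma}\label{lem:confine}
Let $\gamma\in(0,1)$ and $a>0$. Let $G_t=\int_{-\infty}^tg(t-s)\diff W_s$ be such that $\varsigma:=[G]_{\gamma,1}<\infty$. There is a process $h$, which is a stationary adapted functional of the increments of $W$, such that
\[
|G+h|\le a\qquad\text{and}\qquad\|h_0\|_{L^4}+\|\dot h_0\|_{L^4}+\|\ddot h_0\|_{L^4}\le C_{\gamma,a}\,(\varsigma+\varsigma^{2+5/\gamma}).
\]
\end{lemma}

\begin{proof}
Write $G=\sum_{j\ge0}G_j$, with $G_0=\rho*G$ and $G_j=(\rho_{2^{-j}}-\rho_{2^{1-j}})*G$ for $j\geq1$. At a fixed time, the $i$-th derivative of $G_j$ is Gaussian with $L^2$ norm at most $C\varsigma2^{(i-\gamma)j}$, for $i\le2$. Let $\vartheta\in C_c^\infty(\R^d;\R^d)$ satisfy $|\vartheta|\le1$, and $\vartheta(z)=z$ for $|z|\le\frac12$. Set
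\[
a_j=a(1-2^{-\gamma/2})2^{-\gamma j/2},\qquad h^j=a_j\vartheta(G_j/a_j)-G_j,\qquad h=\sum_jh^j .
\]
Then $|G+h|\le\sum_ja_j=a$. Moreover
\[
|h^j|+|\dot h^j|+|\ddot h^j|\le C\big(|G_j|+|\dot G_j|+|\ddot G_j|+a_j^{-1}|\dot G_j|^2\big)\,(|G_j|/a_j)^{5/\gamma},
\]
because the left side vanishes when $|G_j|<a_j/2$. The $L^4$ norm of the right side is at most $C(\varsigma+\varsigma^2)\,2^{2j}\,\varsigma^{5/\gamma}2^{-5j/2}$, which is summable.
\end{proof}

Applying the lemma to $Z^{H,1}$ with $a=r$ gives a process $P=Z^{H,1}+h$, which will be used repeatedly. By \eqref{eq:zeta},
\begin{equation}\label{eq:P}
|P|\le r,\qquad\dot P=\dot B^H+w,\qquad w=\dot h-\zeta^{H,1},\qquad[w]_\alpha+[w]_{1,1}\le C .
\end{equation}
For $H\ge\frac12$, the pairs $(y+P,W)$ and $(z_i+P,W)$ are thus admissible, with cost at most $C$.

\subsection{Changing the Hurst parameter}

\begin{lemma}\label{lem:change}
Let $(X,W)$ be admissible, with a control $u$ for the parameter $H$ such that $[u]_{\alpha,1}<\infty$. Let $H_n\to H$. There are continuous $D$-valued processes $X^n$, which are stationary adapted functionals of $(X,W)$, such that $X^n_0\to X_0$ in $L^2$ and the controls $u^n=\dot X^n-b(X^n)-\dot B^{H_n}$ have the following property. If $0\le\psi_n\le C(1+|\omega|)^{2\alpha_n}$ and $\psi_n\to\psi$ pointwise, then for every $\varphi\in C_c^\infty(\R)$, including $\varphi=0$,
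\begin{equation}\label{eq:change}
\int\psi_n\diff S_{u^n-\varphi*u}\longrightarrow\int\psi\diff S_{u-\varphi*u}.
\end{equation}
\end{lemma}

\begin{proof}
Fix $\gamma\in(\alpha\vee0,H)$ and $\delta,\eps\in(0,1)$. Let $X^\delta=(1-\delta)X+\delta(y+P)$ and $G=Z^{H_n,1}-\rho_\eps*Z^{H,1}$. Let $h'$ be the correction of $G$ given by Lemma \ref{lem:confine} with $a=\delta r$. The process
\[
X'=\rho_\eps*X^\delta+G+h'
\]
takes its values in $(1-\delta)\overline D+\delta\overline B(y,2r)\subset D$, by convexity. Its control for the parameter $H_n$ is $\rho_\eps*u+e$, where
\[
e=\delta\,\rho_\eps*\big(w-u-b(X)\big)+\big(\rho_\eps*\zeta^{H,1}-\zeta^{H_n,1}\big)+\dot h'+\big(\rho_\eps*b(X)-b(X')\big).
\]
Let $n\to\infty$, then $\eps\to0$, then $\delta\to0$. We claim that $[e]_{\alpha_n,1}\to0$. The first term is of order $\delta$ after the first two limits, by \eqref{eq:apriori} and \eqref{eq:P}. The second one tends to $0$ by \eqref{eq:kernels} and dominated convergence. For the same reason $[G]_{\gamma,1}\to0$ at fixed $\delta$, and so $[h']_{2,1}\to0$. It follows that $X'_0\to X_0$ in $L^2$ and that $[X']_{\gamma,1}$ stays bounded. Hence the last term tends to $0$ for $[\cdot]_0$ and stays bounded for $[\cdot]_{\gamma,1}$, and the claim follows by interpolation.

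By a diagonal choice of $\delta_n,\eps_n\to0$, slow enough that $\eps_n^{|\alpha_n-\alpha|}\to1$, we get $u^n=\rho_{\eps_n}*u+e^n$ with $[e^n]_{\alpha_n,1}\to0$. Since $\psi_n|\hat\rho(\eps_n\omega)-\hat\varphi(\omega)|^2\le C(1+|\omega|)^{2\alpha}$, dominated convergence gives \eqref{eq:change}.
\end{proof}

\section{Hurst regularity of the exit rate}\label{sec:rate}

\subsection{Statement of the results}

It costs nothing to include the potential $f$. We set
\[
\kappa_T(H)=-\frac1T\log\EE\Big[e^{-\int_0^Tf(Y^H_t)\diff t}\,\one_{\tau^H>T}\Big].
\]

\begin{theorem}\label{thm:rate}
For every $H\in(0,1)$, the limit $\kappa(H)=\lim_{T\to\infty}\kappa_T(H)$ exists, is finite and does not depend on $y\in D$. It is given by
\begin{equation}\label{eq:var}
\kappa(H)=\min\{J_H(X,W):\ (X,W)\text{ admissible}\},
\end{equation}
and it is positive if $f=0$. On $(0,1)\setminus\{\frac12\}$, the convergence is locally uniform and $\kappa$ is continuous.
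\end{theorem}

We recall some classical facts on the Markovian case. For $V$ bounded and Lipschitz, the operator $-\frac12\Delta-b\cdot\nabla+V$ with Dirichlet conditions on $D$ has an isolated and algebraically simple principal eigenvalue $\lambda[V]$, by the Krein--Rutman theorem. It equals $\lim_T\kappa_T(\frac12)$ for the potential $V$, see \cite{DV,Pinsky}. By analytic perturbation theory \cite[Chapter VII]{Kato}, $\lambda[V]$ is differentiable in $V$. Its derivative is the probability measure whose density is proportional to the product of the principal eigenfunctions of the operator and of its adjoint.

We write $\lambda(p)$ and $\pi_p$ for the eigenvalue and the measure attached to $V=f+p\cdot b$. Thus $\nabla\lambda(p)=\pi_p(b)$, and $\lambda$ is Lipschitz. Define $\Lambda(1)=\lambda(0)$ and
\[
\Lambda(c)=\min_{p\in\R^d}\Big\{\lambda(p)+\frac{|p|^2}{2(1-c)}\Big\}\ \text{ for }c\in[0,1),\qquad
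\Lambda(c)=\max_{p\in\R^d}\Big\{\lambda(p)-\frac{|p|^2}{2(c-1)}\Big\}\ \text{ for }c\in(1,\infty].
\]
We will see that the maximum is also attained for $c=\infty$.

\begin{theorem}\label{thm:jump}
If $H_n\to\frac12$, $T_n\to\infty$ and $T_n^{1-2H_n}\to c\in[0,\infty]$, then $\kappa_{T_n}(H_n)\to\Lambda(c)$. In particular, \eqref{eq:three} holds.
\end{theorem}

Both theorems are proven in Section \ref{sec:proofs}.

\begin{remark}\label{rk:proxy}
If $\pi_0(b)\ne0$, then $\Lambda(c)<\lambda(0)<\Lambda(c')$ whenever $c<1<c'$. So $\kappa$ jumps on both sides of $\frac12$, and $\kappa_{T_n}(H_n)\to\kappa(\frac12)$ if and only if $|H_n-\frac12|\log T_n\to0$.

For an example, let $d=1$, $b(x)=-x$ on $D$, $f=0$ and $0\in D$. Then $\lambda(p)+\frac12p^2$ is the ground state energy of $-\frac12\partial_x^2+\frac12(x-p)^2-\frac12$ on the interval $D$. This function of $p$ is analytic, unbounded, symmetric about the midpoint of $D$, and convex by Pr\'ekopa's theorem. Its derivative therefore vanishes only at the midpoint. Hence $\pi_0(b)\neq0$ unless $D=-D$.
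\end{remark}

\begin{remark}
Condition \eqref{eq:A} is used only when $c=\infty$, which includes the case of a fixed $H<\frac12$. It is then nearly necessary. Indeed, if $0$ is outside the closed convex hull of $b(D)$, survival forces $|B^H_T|\ge T/C$ for large $T$, so that $\kappa_T(H)\ge T^{1-2H}/C-C\to\infty$.
\end{remark}

In the next two subsections, $H_n\to H\in(0,1)$, $T_n\to\infty$ and $T_n^{-2\alpha_n}\to c\in[0,\infty]$. Note that $c=0$ if $H>\frac12$ and $c=\infty$ if $H<\frac12$. We write $T$ for $T_n$ and use the convention $\infty\cdot0=0$.

\subsection{The upper bound}

Let $\partial^\alpha$ be the Fourier multiplier $(i\omega)^\alpha$. It is a causal isometry from $\dot\HH^\alpha$ onto $L^2$. Since $\hat k_H=(i\omega)^{-1-\alpha}$, adding $v\in L^2$ to $\dot W$ in \eqref{eq:fbm} adds $\partial^{-\alpha}v$ to $\dot B^H$.

\begin{lemma}\label{lem:entropy}
Let $(\widetilde X_t)_{t\in[0,T]}$ be continuous, $D$-valued and adapted to a filtration in which $W$ is a Brownian motion, with $\widetilde X_0=y$. Let $\tilde u=\partial_t\widetilde X-b(\widetilde X)-\dot B^H$. Then
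\[
T\kappa_T(H)\le\EE\int_0^Tf(\widetilde X_t)\diff t+\tfrac12\EE\|\tilde u\one_{[0,T]}\|_\alpha^2 .
\]
\end{lemma}

\begin{proof}
Assume that the right side is finite. The process $v=\partial^\alpha(\tilde u\one_{[0,T]})$ is adapted, and $\widetilde X$ is the solution of \eqref{eq:sde} built from $W+\int v$. The law $\QQ$ of $W+\int v$ has relative entropy $\mathrm{Ent}(\QQ|\PP)\le\frac12\EE\int|v|^2$, see \cite{Follmer,Lehec}. It remains to use $-\log\EE e^{-F}\le\EE_\QQ F+\mathrm{Ent}(\QQ|\PP)$, with $F=\int_0^Tf(Y^H_t)\diff t$ on $\{\tau^H>T\}$ and $F=\infty$ elsewhere.
\end{proof}

\begin{proposition}\label{prop:upper}
The number $\limsup_n\kappa_{T_n}(H_n)$ is finite. For every admissible pair, it is at most $J_H$ if $H\ne\frac12$, and at most $J_{1/2}+\frac{c-1}2\EE|m|^2$ if $H=\frac12$.
\end{proposition}

\begin{proof}
The case $c=\infty$ is postponed to Appendix \ref{app:neutral}. Assume $c<\infty$, so that $H\ge\frac12$. Finiteness then follows from the bound, applied to $(y+P,W)$.

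Consider a pair of finite cost, and let $X^n$ be given by Lemma \ref{lem:change}. By Lemma \ref{lem:sob}(ii), $\frac1T\EE\|u^n\one_{[0,T]}\|_{\alpha_n}^2=\int\psi_n\diff S_{u^n}$ with $\psi_n(\omega)=T^{-2\alpha_n}\Phi_{\alpha_n}(T\omega)$. As $T^{-2\alpha_n}$ is bounded, $\psi_n\le C(1+|\omega|)^{2\alpha_n}$. Moreover $\psi_n(0)\to c$, and $\psi_n(\omega)\to|\omega|^{2\alpha}$ for $\omega\ne0$. Hence \eqref{eq:change} gives
\begin{equation}\label{eq:maincost}
\frac1T\EE\|u^n\one_{[0,T]}\|_{\alpha_n}^2\longrightarrow\int_{\omega\ne0}|\omega|^{2\alpha}\diff S_u+c\,\EE|m|^2 .
\end{equation}

We now correct the initial condition. Let $P,w$ be as in \eqref{eq:P} for the parameter $H_n$. Let $\chi\in C_c^\infty((-1,1);[0,1])$ with $\chi(0)=1$, and set $\widetilde X=(1-\chi)X^n+\chi\,(y+P-P_0)$. With $V=X^n-P$,
\[
\tilde u-u^n=\partial_t\big(\chi\,(y-P_0-V)\big)+b(X^n)-b(\widetilde X).
\]
Since $V$ is bounded and $\dot V=u^n+b(X^n)-w$, the sequence $[V]_{1+\alpha_n,1}$ is bounded. So are $[X^n]_{\gamma,1}$ and $[P]_{\gamma,1}$, for a fixed $\gamma\in(\alpha,H)$ and large $n$. Lipschitz maps act boundedly on $\HH^\gamma_{\rm loc}$, so by \eqref{eq:local} the distribution $\tilde u-u^n$, which is supported in $[-1,1]$, is bounded in $L^2(\Omega;\HH^{\alpha_n})$. We conclude with Lemma \ref{lem:sob}(i), Lemma \ref{lem:entropy} and \eqref{eq:maincost}.
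\end{proof}

\subsection{The lower bound}

Let $\QQ^H_T$ be the probability with density proportional to $e^{-\int_0^Tf(Y^H_t)\diff t}\one_{\tau^H>T}$. For $f=0$, this is the conditioning on survival. We extend $Y^H$ by constants outside $[0,T]$. Let $\mathsf t$ be an independent uniform time in $[0,T]$.

\begin{proposition}\label{prop:lower}
Every subsequence has a further subsequence along which the law of $Y^{H_n}_{\mathsf t+\cdot}$ under $\QQ^{H_n}_{T_n}$ converges to the law of $X$, for an admissible pair $(X,W)$ such that
\[
\liminf_n\kappa_{T_n}(H_n)\ge
\begin{cases}
J_H&\text{if }H\ne\frac12,\\
J_{1/2}+\frac{c-1}2\,\EE|m|^2&\text{if }H=\frac12\text{ and }c\le1,\\
J_{1/2}+\frac{c-1}2\,|\EE m|^2&\text{if }H=\frac12\text{ and }c>1.
\end{cases}
\]
\end{proposition}

\begin{proof}
Write $\QQ$ and $Y$ for $\QQ^{H_n}_{T_n}$ and $Y^{H_n}$. By F\"ollmer's theorem \cite{Follmer,Lehec}, there is an adapted process $v$, vanishing after time $T$, such that $W^n=W-\int v$ is a Brownian motion under $\QQ$ in the filtration of the increments of $W$, and $\mathrm{Ent}(\QQ|\PP)=\frac12\EE_\QQ\int|v|^2$. (The time set $(-\infty,T]$ is reduced to a bounded one by considering $\int_{-\infty}^te^{s/2}\diff W_s$.) Let $g_n=\partial^{-\alpha_n}v$, and let $B^n$ be the fBm of parameter $H_n$ built from $W^n$. Then
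\begin{equation}\label{eq:underQ}
\dot Y=b(Y)+\dot B^n+g_n\quad\text{on }(0,T).
\end{equation}
Define the measures $S_n=(2\pi T)^{-1}\EE_\QQ|\hat g_n|^2\diff\omega$ and $\nu_n=|\omega|^{2\alpha_n}S_n$. The definition of $\QQ$ gives
\begin{equation}\label{eq:kappanu}
\kappa_T(H_n)=\EE_\QQ f(Y_{\mathsf t})+\tfrac12\nu_n(\R).
\end{equation}
By Proposition \ref{prop:upper}, $\nu_n(\R)$ is bounded. We may assume that $\nu_n\to\nu$ vaguely.

\paragraph{Step 1: Compactness.} Let $\varrho$ be an even test function with integral $1$, and let $\Psi$ be the compactly supported primitive of $\delta_0-\varrho$. Away from the ends of $[0,T]$,
\[
Y=\varrho*Y+\Psi*b(Y)+(B^n-\varrho*B^n)+\Psi*g_n .
\]
The first two terms are uniformly bounded and Lipschitz, and the third one is stationary and tight. Since $|\hat\Psi(\omega)|\le C(|\omega|\wedge|\omega|^{-1})$, we have $\EE_\QQ\|\Psi*g_n\|^2_{\HH^{1+\alpha_n}}\le CT$. After the shift by $\mathsf t$, the last term thus has local $\HH^{1+\alpha_n}$ norms bounded in $L^2$, and these norms control H\"older norms. Hence $(Y_{\mathsf t+\cdot},W^n_{\mathsf t+\cdot}-W^n_{\mathsf t})$ converges in law along a subsequence. The limit $(X,W)$ is stationary, and it is admissible because independence passes to the limit.

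The variable $\dot B^n(\varphi)$ is the Wiener integral of a kernel which converges in $L^2$. Approximating this kernel by test functions, we deduce from \eqref{eq:underQ} that $g_n(\varphi(\cdot-\mathsf t))\to u(\varphi)$ in law. Fatou's lemma and Plancherel's formula give
\begin{equation}\label{eq:fatou}
\int|\hat\varphi|^2\diff S_u\le\liminf_n\EE_\QQ|g_n(\varphi(\cdot-\mathsf t))|^2\le\liminf_n\int|\hat\varphi|^2|\omega|^{-2\alpha_n}\diff\nu_n .
\end{equation}
If $\varphi$ is the derivative of a test function, the last integrand converges uniformly to a continuous function vanishing at infinity. Hence $|\omega|^{2\alpha}S_u\le\nu$ on $\R\setminus\{0\}$. In view of \eqref{eq:kappanu}, this settles the case $c=0$. If $\alpha<0$, the same argument applies to every $\varphi$ and gives in addition $S_u(\{0\})=0$, which settles that case too. It remains to bound $\nu(\{0\})$ from below when $\alpha=0$ and $c>0$.

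\paragraph{Step 2: The case $0<c\le1$.} Let $\eta>0$, and let $g_n'$ be the part of $g_n$ with frequencies $|\omega|\le\eta/T$. By the Cauchy--Schwarz inequality, $\EE_\QQ\|g_n'\|_\infty^2\le CT(\eta/T)^{1-2\alpha_n}\to C\eta/c$. On the other hand, the supremum of $|\omega|^{-2\alpha_n}$ over $\eta/T\le|\omega|\le R$ tends to $1/c$ for every $R$. We treat $g_n'$ and $g_n-g'_n$ separately in \eqref{eq:fatou} and let $\eta\to0$. This gives $cS_u\le\nu$, so that $\nu(\{0\})\ge c\,\EE|m|^2$.

\paragraph{Step 3: The case $c>1$.} Now $\alpha_n<0$, and we may assume that $S_n\to S$ vaguely. Then $S=\nu$ outside $0$, and $S_u\le S$ by \eqref{eq:fatou}. By \eqref{eq:underQ}, $\frac1T\EE_\QQ\int_0^Tg_n\to\EE m$. We compute this integral in Fourier variables and split it at $|\omega|=R/T$. The Cauchy--Schwarz inequality and $|\hat\one_{[0,T]}(\omega)|\le2/|\omega|$ give
\[
\Big|\frac1T\EE_\QQ\int_0^Tg_n\Big|\le S_n([-R/T,R/T])^{1/2}+CR^{-H_n}.
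\]
The measure $\nu_n-S_n$ is nonnegative on $[-1,1]$, and is at least $((R/T)^{2\alpha_n}-1)S_n$ on $[-R/T,R/T]$. Letting $n\to\infty$ and then $R\to\infty$, we obtain
\[
\nu(\{0\})\ge S(\{0\})+(c-1)|\EE m|^2\ge S_u(\{0\})+(c-1)|\EE m|^2 .\qedhere
\]
\end{proof}

\subsection{Proof of Theorems \ref{thm:rate} and \ref{thm:jump}}\label{sec:proofs}

\paragraph{Proof of Theorem \ref{thm:rate}.} Suppose that $H_n\to H\ne\frac12$, or that $H_n=\frac12$ for all $n$. By Propositions \ref{prop:upper} and \ref{prop:lower}, the infimum of $J_H$ is finite and attained, and $\kappa_{T_n}(H_n)$ converges to it. This proves \eqref{eq:var}, the local uniform convergence and the continuity. If $f=0$ and $\kappa(H)=0$, the spectral measure of a minimising control is carried by $\{0\}$, so $u=m$. Then $B^H_1=X_1-X_0-\int_0^1b(X_t)\diff t-m$ is a bounded random variable, which is false.\qed

\paragraph{Proof of Theorem \ref{thm:jump}.} Apply \eqref{eq:var} with $H=\frac12$ and the potential $f+p\cdot b$. As $\EE b(X_0)=-\EE m$,
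\begin{equation}\label{eq:lambda}
\lambda(p)=\min\big\{J_{1/2}-p\cdot\EE m\big\}.
\end{equation}
Testing with the pairs $(z_i+P,W)$ and using \eqref{eq:zi} gives $\lambda(p)\le C-2c_0|p|$. So $\lambda$ attains its maximum.

For a minimiser in \eqref{eq:lambda} and $g$ bounded Lipschitz, \eqref{eq:var} yields $\lambda[f+p\cdot b+\eps g]\le\lambda(p)+\eps\,\EE g(X_0)$ for all real $\eps$. Hence $X_0$ has law $\pi_p$. By Remark \ref{rk:cond},
\begin{equation}\label{eq:pip}
\text{every minimiser in \eqref{eq:lambda} satisfies }\ \pi^X=\pi_p\ \text{ and }\ m=-\nabla\lambda(p)\ \text{ a.s.}
\end{equation}
Let $p$ attain the extremum which defines $\Lambda(c)$, with $p=0$ if $c=1$, and take a minimiser in \eqref{eq:lambda}. The first order condition reads $p=(1-c)m$ if $c<\infty$, and $m=0$ if $c=\infty$. Thus
\[
J_{1/2}+\tfrac{c-1}2|m|^2=\lambda(p)+p\cdot m+\tfrac{c-1}2|m|^2=\Lambda(c),
\]
and Proposition \ref{prop:upper} gives $\limsup_n\kappa_{T_n}(H_n)\le\Lambda(c)$.

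Conversely, take the pair of Proposition \ref{prop:lower}. If $c=1$, then $J_{1/2}\ge\lambda(0)$. If $c<1$, condition on $\pi^X$ and use \eqref{eq:lambda} with $p=(1-c)m$. This gives
\[
J_{1/2}-\tfrac{1-c}2\EE|m|^2\ge\EE\big[\lambda((1-c)m)+\tfrac{1-c}2|m|^2\big]\ge\Lambda(c).
\]
If $c>1$, then for every $p$,
\[
J_{1/2}+\tfrac{c-1}2|\EE m|^2\ge J_{1/2}-p\cdot\EE m-\frac{|p|^2}{2(c-1)}\ge\lambda(p)-\frac{|p|^2}{2(c-1)}.
\]
Hence $\kappa_{T_n}(H_n)\to\Lambda(c)$. To get \eqref{eq:three}, let $H_n\to\frac12$ from one side, and choose $T_n$ so large that $\kappa_{T_n}(H_n)-\kappa(H_n)\to0$ and $|\alpha_n|\log T_n\to\infty$.\qed

\section{Ergodic means of the conditioned solution}\label{sec:means}

\subsection{An infrared bound}

Theorem \ref{thm:jump} suggests that for $H$ slightly above $\frac12$, the conditioned noise looks locally like a white noise plus a constant $p$. It does not say whether $p$ is really constant. It could also move very slowly among the minimisers in \eqref{eq:three}, which would restore ergodicity. The next proposition excludes this: the control puts almost no mass on very small nonzero frequencies.

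\begin{proposition}\label{prop:ir}
There is a constant $C$ such that, for all $\alpha\in(0,\frac1{32}]$ and every minimiser of $J_H$,
\begin{equation}\label{eq:ir}
\int_{0<|\omega|\le1}\big(1-|\omega|^{2\alpha}\big)\diff S_u\le C\alpha .
\end{equation}
In particular, $[u]_0^2\le[u]_\alpha^2+\EE|m|^2+C\alpha$.
\end{proposition}

\begin{proof}
No constant below depends on $\alpha$. Comparison with $(y+P,W)$ gives $[u]_\alpha\le C$, and then $[u]_0\le C$ by \eqref{eq:apriori}. So $u$ is a square integrable process, and $\EE|X_t-X_s|^2\le C|t-s|$. The last bound also holds for $P$. Set
\[
\Theta(\ell)=\int\big(|\ell\omega|\wedge|\ell\omega|^{-1}\big)^{1/2}\diff S_u(\omega).
\]
We will prove that for all $\ell\ge1$,
\begin{equation}\label{eq:scale}
\int_{|\omega|\le1/\ell}|\ell\omega|^{2\alpha}\diff S_u\le C\,\Theta(\ell)+C\ell^{-1/16}.
\end{equation}
Integrate \eqref{eq:scale} against $\diff\ell/\ell$ over $[1,\infty)$. The left side becomes the integral in \eqref{eq:ir} divided by $2\alpha$. The right side becomes at most $4C[u]_0^2+16C$. So \eqref{eq:ir} follows. In proving \eqref{eq:scale} we may assume that $\ell\ge16$.

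\paragraph{Step 1: A competitor.} Let $M=\frac1\ell\int_{-\ell}^0u_t\diff t$, which is $\mathcal F_0$-measurable. Given $M$, let $(X^j,W^j)_{j\in\mathbb Z}$ be independent samples of the conditional law of $(X,W)$ given $M$. Let $\widetilde W$ have on $[j\ell,(j+1)\ell]$ the increments of $W^j$ on $[0,\ell]$. It is a Brownian motion in the filtration which contains, at time $j\ell+s$, the variable $M$, the samples of index less than $j$, and the $j$-th sample up to time $s$. Superscripts $j$ and tildes indicate from which noise a process is built.

Let $L=\sqrt\ell$. Let $\chi$ be a smooth unimodal cutoff, supported in $[L,\ell]$, equal to $1$ on $[L+1,\ell-1]$, with derivatives bounded independently of $\ell$. For $t=j\ell+s$ with $0\le s<\ell$, set
\[
\widetilde X_t=\chi(s)X^j_s+(1-\chi(s))(y+\widetilde P_t).
\]
After an independent uniform shift in $[0,\ell)$, the pair $(\widetilde X,\widetilde W)$ is admissible. On the support of $\chi$, the processes $Z^{H,L}$ built from $W^j$ and from $\widetilde W$ coincide. Writing $\zeta$ for $\zeta^{H,L}$, the control on the $j$-th block is therefore
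\[
\tilde u=M+g^j+e,\qquad g^j=\chi\,(u^j-M),
\]
\[
e=\chi\,(\zeta^j-\tilde\zeta)+(1-\chi)(\tilde w-M)+\dot\chi\,(X^j-y-\widetilde P)+\big(\chi\,b(X^j)-b(\widetilde X)\big).
\]
The last three terms of $e$ vanish on $[L+1,\ell-1]$. So \eqref{eq:zeta} gives $[e]_0^2\le C(L^{2\alpha-1}+L/\ell)\le C\ell^{\alpha-1/2}$. By \eqref{eq:zeta} and \eqref{eq:P}, we also have $\EE|e_t-e_s|^2\le C(1\wedge|t-s|)$, hence $[e]_{1/4}\le C$ by \eqref{eq:gagliardo}. By interpolation,
\[
[e]_\alpha\le[e]_0^{1-4\alpha}[e]_{1/4}^{4\alpha}\le C\ell^{-1/8}.
\]
The constant $M$ has no cost, because $\alpha>0$. Also $|\EE f(\widetilde X_0)-\EE f(X_0)|\le CL/\ell$. If $z$ denotes the shifted concatenation of the $g^j$, minimality thus gives
\begin{equation}\label{eq:minimal}
[u]_\alpha^2\le\big([z]_\alpha+C\ell^{-1/8}\big)^2+C\ell^{-1/2}.
\end{equation}
Inserting the covariance of $z$ in \eqref{eq:gagliardo}, we find
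\[
[z]_\alpha^2=\frac1\ell\EE\|g^0\|_\alpha^2-\frac{2C_\alpha}\ell\sum_{j\ge1}\int_0^\ell\!\!\int_0^\ell\frac{\EE[g^0_s\cdot g^j_t]}{(j\ell+t-s)^{1+2\alpha}}\diff s\diff t=:I_1-I_2 .
\]

\paragraph{Step 2: Bound on $I_1$.} Let $\mu(\omega)=\frac1\ell\int_{-\ell}^0e^{i\omega t}\diff t$ and $F_\omega(t)=\chi(t)(e^{i\omega t}-\mu(\omega))$. The spectral representation of $u$ gives $I_1=\frac1\ell\int\|F_\omega\|_\alpha^2\diff S_u(\omega)$.

If $|\ell\omega|\le1$, the supremum and the total variation of $F_\omega$ are at most $C|\ell\omega|$. Thus $|\hat F_\omega(x)|\le C|\ell\omega|(\ell\wedge|x|^{-1})$, and $\frac1\ell\|F_\omega\|_\alpha^2\le C\ell^{-2\alpha}|\ell\omega|^2$.

Now let $|\ell\omega|>1$. By concavity, $\frac12(|\omega+x|^{2\alpha}+|\omega-x|^{2\alpha})\le(|\omega|\vee|x|)^{2\alpha}$. Since $|\hat\chi|$ is even, $\|\chi\|_0^2\le\ell$ and $|\hat\chi(x)|\le\ell\wedge(2/|x|)$, we get
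\[
\|\chi e^{i\omega\cdot}\|_\alpha^2\le\ell|\omega|^{2\alpha}+C|\omega|^{2\alpha-1},\qquad\|\chi\|_\alpha^2\le C\ell^{1-2\alpha}\le C\ell|\omega|^{2\alpha}.
\]
As $|\mu(\omega)|\le2/|\ell\omega|$, it follows that $\frac1\ell\|F_\omega\|_\alpha^2\le|\omega|^{2\alpha}(1+C/|\ell\omega|)$. Altogether,
\begin{equation}\label{eq:I1}
I_1\le\int_{|\omega|>1/\ell}|\omega|^{2\alpha}\diff S_u+C\ell^{-2\alpha}\Theta(\ell).
\end{equation}

\paragraph{Step 3: Bound on $I_2$.} We use $C_\alpha x^{-1-2\alpha}=\frac{\sin\pi\alpha}\pi\int_0^\infty\eta^{2\alpha}e^{-\eta x}\diff\eta$ and the Cauchy--Schwarz inequality. All the $g^j$ have the same law, so
\[
|I_2|\le\frac{2\alpha}\ell\int_0^\infty\frac{\eta^{2\alpha}}{1-e^{-\eta\ell}}\,\Big\|\int_0^\ell e^{-\eta(\ell-t)}g^0_t\diff t\Big\|_{L^2}\Big\|\int_0^\ell e^{-\eta t}g^0_t\diff t\Big\|_{L^2}\diff\eta .
\]
Both inner integrals have the form $\int\varphi(t)(u_t-M)\diff t$, where $\varphi\geq0$ has total variation at most $4$ and integral at most $a=\ell\wedge\eta^{-1}$. The number $|\int\varphi(t)(e^{i\omega t}-\mu(\omega))\diff t|$ is at most $Ca|\ell\omega|$ if $|\ell\omega|\le1$, and at most $C(a\wedge|\omega|^{-1})$ otherwise. Hence both second moments are at most $Ca^{3/2}\ell^{1/2}\Theta(\ell)$. Therefore
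\begin{equation}\label{eq:I2}
|I_2|\le C\alpha\,\Theta(\ell)\Big(\int_0^{1/\ell}\eta^{2\alpha-1}\diff\eta+\ell^{-1/2}\int_{1/\ell}^\infty\eta^{2\alpha-3/2}\diff\eta\Big)\le C\ell^{-2\alpha}\Theta(\ell).
\end{equation}

\paragraph{Step 4: Conclusion.} By \eqref{eq:I1} and \eqref{eq:I2}, $[z]_\alpha\le C$. So \eqref{eq:minimal} gives
\[
\int_{|\omega|\le1/\ell}|\omega|^{2\alpha}\diff S_u\le C\ell^{-2\alpha}\Theta(\ell)+C\ell^{-1/8}.
\]
Multiplying by $\ell^{2\alpha}\le\ell^{1/16}$ proves \eqref{eq:scale}.
\end{proof}

\subsection{The phase transition}

We call \emph{bulk limit} any limit point in law, as $T\to\infty$ with $H$ fixed, of the process $Y^H_{\mathsf t+\cdot}$ under $\QQ^H_T$. It describes the conditioned solution around a typical time. By Proposition \ref{prop:lower} and Theorem \ref{thm:rate}, bulk limits exist, and each of them is the first component of a minimiser of $J_H$.

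Let $p_-$ be a maximiser of $\lambda$, and let $\mathcal M$ be the compact set of minimisers of $\lambda(p)+\frac12|p|^2$. Denote by $\mathcal W$ the $1$-Wasserstein distance.

\begin{theorem}\label{thm:means}
For every $\eps>0$ there is $\delta>0$ such that every bulk limit $X$ satisfies the following, almost surely.
\begin{enumerate}[(i)]
\item If $H<\frac12$, then $\pi^X(b)=0$. If moreover $H>\frac12-\delta$, then $\mathcal W(\pi^X,\pi_{p_-})\le\eps$.
\item If $H=\frac12$, then $\pi^X=\pi_0$.
\item If $\frac12<H<\frac12+\delta$, then $\inf_{p\in\mathcal M}\mathcal W(\pi^X,\pi_p)\le\eps$.
\end{enumerate}
\end{theorem}

\begin{proof}
For $H<\frac12$, a finite cost forces $\EE|m|^2=S_u(\{0\})=0$. Assertion (ii) is \eqref{eq:pip}.

Suppose that one of the two remaining assertions fails for some $\eps$. By Remark \ref{rk:cond}, there are $H_n\to\frac12$ on the relevant side, and minimisers $(X^n,W^n)$ of $J_{H_n}$, whose measures $\pi^{X^n}$ are deterministic and at distance more than $\eps$ from the announced ones. Their controls $u^n$ satisfy $[u^n]_{\alpha_n}\le C$. Step 1 in the proof of Proposition \ref{prop:lower} applies with $u^n$ in place of the shifted $g_n$, the local norms being bounded by \eqref{eq:local}. So along a subsequence the pairs converge in law to an admissible pair $(X,W)$, whose control $u$ for the parameter $\frac12$ satisfies
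\begin{equation}\label{eq:fatou2}
\int|\hat\rho_a|^2\diff S_u\le\liminf_n\int|\hat\rho_a|^2\diff S_{u^n}\qquad\text{for all }a>0 .
\end{equation}
The law of $X_0$ is $\pi=\lim_n\pi^{X^n}$. Set $p=-\pi(b)$. Then $\EE m=p$, and the mean forces of the $X^n$ converge to $p$.

If $H_n<\frac12$, then $p=0$. Since $\limsup_n\sup_\omega|\hat\rho_a|^2|\omega|^{-2\alpha_n}\le1$, \eqref{eq:fatou2} gives $[u]_0\le\liminf_n[u^n]_{\alpha_n}$. By Theorem \ref{thm:jump}, $J_{1/2}\le\lim_n\kappa(H_n)=\lambda(p_-)$. So the pair is a minimiser in \eqref{eq:lambda} for $p_-$, and $\pi=\pi_{p_-}$ by \eqref{eq:pip}. This is a contradiction.

If $H_n>\frac12$, then \eqref{eq:fatou2} and Proposition \ref{prop:ir} give $[u]_0^2\le\liminf_n[u^n]_{\alpha_n}^2+|p|^2$. By Theorem \ref{thm:jump}, $J_{1/2}\le\Lambda(0)+\frac12|p|^2$. With \eqref{eq:lambda},
\[
\lambda(p)\le J_{1/2}-|p|^2\le\Lambda(0)-\tfrac12|p|^2\le\lambda(p).
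\]
So equality holds throughout. Hence $p\in\mathcal M$, and $\pi=\pi_p$ by \eqref{eq:pip}. This is again a contradiction.
\end{proof}

\begin{corollary}\label{cor:ssb}
Let $d\ge1$, $D=B(0,R)$ with $R<1$, $y=0$, $f=0$, and $b(x)=\beta(1-|x|^2)x$ on $\overline D$. For every $\beta$ large enough, there are $a,\delta>0$ such that the ergodic mean
\[
\pi^X(b)=\lim_{L\to\infty}\frac1L\int_0^Lb(X_t)\diff t
\]
of any bulk limit has the following properties.
\begin{enumerate}[(i)]
\item If $0<H\le\frac12$, it vanishes almost surely.
\item If $\frac12<H<\frac12+\delta$, its modulus is almost surely at least $a$, and its direction is uniform on the sphere. In particular, no bulk limit is ergodic. Moreover, the rate $\kappa(H)$ for the potential $q\cdot b$ is not differentiable in $q\in\R^d$ at $q=0$.
\end{enumerate}
\end{corollary}

\begin{proof}
Condition \eqref{eq:A} holds, and the problem is invariant under the orthogonal group. So $\pi_0(b)=0$, and (i) follows from Theorem \ref{thm:means}.

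Let us show that $0\notin\mathcal M$. As $b$ is a gradient, $\lambda(p)+\frac12|p|^2$ is the bottom of the Dirichlet spectrum of $-\frac12\Delta+\frac12|b+p|^2+\frac12\operatorname{div}b$. Fix $s\in(0,1)$. Expanding $\int|\nabla\psi+sb\psi|^2\ge0$ gives
\[
\lambda(0)\ge\inf_D\Big\{\frac{1-s^2}2|b|^2+\frac{1+s}2\operatorname{div}b\Big\}.
\]
Here $|b|^2\ge\beta^2(1-R^2)^2|x|^2$ and $\operatorname{div}b=\beta(d-(d+2)|x|^2)$. The infimum is therefore $\frac{1+s}2d\beta$ for large $\beta$. Hence $\liminf_{\beta\to\infty}\lambda(0)/\beta\ge d$.

Next, fix $x_0$ with $0<|x_0|<R\wedge\frac12$, and let $p=-b(x_0)$. The symmetric matrix $A=\beta^{-1}\nabla b(x_0)$ has its eigenvalues in $(0,1)$. The trial function $e^{-\beta|x-x_0|^2/2}$, multiplied by a fixed cutoff, gives
\[
\limsup_{\beta\to\infty}\beta^{-1}\big(\lambda(p)+\tfrac12|p|^2\big)\le\tfrac d4+\tfrac14\operatorname{tr}(A^2)+\tfrac12\operatorname{tr}A<d .
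\]
Thus $0\notin\mathcal M$ for large $\beta$.

For $p\in\mathcal M$ we have $\pi_p(b)=\nabla\lambda(p)=-p$. So Theorem \ref{thm:means}(iii) gives $|\pi^X(b)|\ge a:=\frac12\min_{\mathcal M}|p|$ if $\delta$ is small. The direction is uniform because the law of a bulk limit is invariant under the orthogonal group. Finally, conditioning on $\pi^X$ and applying an orthogonal map produces a minimiser with $q\cdot\EE b(X_0)\le-a|q|$. By \eqref{eq:var}, the rate for the potential $q\cdot b$ is at most $\kappa(H)-a|q|$ for every $q$, which excludes differentiability at $0$.
\end{proof}

\begin{remark}
The argument uses the smallness of $\alpha$ in \eqref{eq:ir}, and we do not know whether the symmetry breaking persists for all $H\in(\frac12,1)$. The results concern bulk limits. The law of the average over the whole interval $[0,T]$ depends on subexponential corrections, which we do not determine.
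\end{remark}

\appendix

\section{Estimates in fractional Sobolev spaces}\label{app:sob}

For a stationary $\xi$ and a cutoff $\varphi$, we have $\EE|\widehat{\varphi\xi}(x)|^2=\int|\hat\varphi(x-\omega)|^2\diff S_\xi(\omega)$. For $\varphi\in C_c^\infty$ and $|s|\le2$, this gives
\begin{equation}\label{eq:local}
\EE\|\varphi\xi\|_{\HH^s}^2\le C_\varphi[\xi]_{s,1}^2 .
\end{equation}

\begin{lemma}\label{lem:sob}
Let $I$ be a bounded interval. The following holds locally uniformly in $\alpha\in(-\frac12,\frac12)$.
\begin{enumerate}[(i)]
\item $\|g\one_I\|_\alpha\le C\|g\|_\alpha$ and $|\int_Ig|\le C|I|^H\|g\|_\alpha$.
\item If $|I|=T\ge1$ and $[\xi]_{\alpha,1}<\infty$, then
\[
\frac1T\EE\|\xi\one_I\|_\alpha^2=\int T^{-2\alpha}\Phi_\alpha(T\omega)\diff S_\xi\le C[\xi]_{\alpha,T}^2 .
\]
Here $0\le\Phi_\alpha(x)\le C(1+|x|)^{2\alpha}$, $\Phi_\alpha(x)\sim|x|^{2\alpha}$ as $|x|\to\infty$, and $\Phi_\alpha(0)\to1$ as $\alpha\to0$.
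\item If $\alpha\le0$, then $\|g\one_I\|_\alpha\le C|I|^{-\alpha}\|g\|_{L^2(I)}$. If also $|I|\ge1$, then $\|\dot g\one_I\|_\alpha\le C\|g\|_{\HH^1(I)}$.
\item If $\alpha\le0$, $I_j=[j\ell,(j+1)\ell]$ and $g\in\dot\HH^\alpha$ is supported in $[0,N\ell]$, then
\[
\|g\|_\alpha^2\le C\sum_{j=0}^{N-1}\|g\one_{I_j}\|_\alpha^2+C\ell^{-2H}\sum_{j=1}^N\Big|\int_0^{j\ell}g\Big|^2 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The first bound is the boundedness of the Hilbert transform on $L^2(|\omega|^{2\alpha}\diff\omega)$, which holds because the weight is in the class $A_2$ \cite{HMW}. The second one follows from $\|\one_I\|_{-\alpha}\le C|I|^H$.

(ii) The identity preceding \eqref{eq:local} gives the formula, with $\Phi_\alpha=|\cdot|^{2\alpha}*F$ and $F(x)=2\sin^2(x/2)/(\pi x^2)$. The properties of $\Phi_\alpha$ follow from $\int F=1$ and $F\le C(1+x^2)^{-1}$.

(iii) For the first bound, split the Fourier integral at $|\omega|=1/|I|$ and use $|\widehat{g\one_I}|^2\le|I|\,\|g\|^2_{L^2(I)}$. For the second one, extend $g$ to $\HH^1(\R)$ and use (i) with $|\omega|^{2+2\alpha}\le1+\omega^2$.

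(iv) By scaling, take $\ell=1$. Let $\|\varphi\|_{-\alpha}\le1$, and write $\varphi=\varphi_0+\varphi_1$, where $\varphi_0$ carries the frequencies $|\omega|\le1$. Then $\|\varphi_1\|_{\HH^{-\alpha}}+\|\dot\varphi_0\|_{L^2}+\|\varphi_0\|_\infty\le C$. Let $\chi_j$ be the integer translates of a test function equal to $1$ near $I_0$. Then
\[
\sum_j\|\chi_j\varphi_1\|_{\HH^{-\alpha}}^2\le C,\qquad\sum_j\|\chi_j(\varphi_0-\varphi_0(j))\|_{\HH^1}^2\le C,
\]
the first bound being obtained by interpolation between $L^2$ and $\HH^1$. Now write
\[
g(\varphi)=\sum_j(g\one_{I_j})\big(\chi_j(\varphi-\varphi_0(j))\big)+\sum_j\varphi_0(j)\int_{I_j}g .
\]
We sum by parts in the second sum, and apply the Cauchy--Schwarz inequality to both.
\end{proof}

\section{Proof of Proposition \ref{prop:upper} when $c=\infty$}\label{app:neutral}

Here $\alpha_n<0$ and $\alpha\le0$. Any nonzero mean force now has a diverging cost, so the errors made in Lemma \ref{lem:change} must be compensated. We do so by steering the process towards the points $z_i$ during a small fraction of the time. The processes $P$, $h$, $w$ of \eqref{eq:P} and the norm $\|\cdot\|=\|\cdot\|_{\alpha_n}$ are those of the parameter $H_n$.

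\paragraph{Step 1: Steering.} Let $\bar b\in\R^d$ with $|\bar b|\le c_0$. From any starting time $t_1$ and any point of the convex set $D_r=\{z:\overline B(z,r)\subset D\}$, we construct an adapted path $a$ in $D_r$ such that
\begin{equation}\label{eq:steer}
|\dot a|\le C_0\qquad\text{and}\qquad|\mathcal E_t|\le C_0,\quad\text{where }\ \mathcal E_t=\int_{t_1}^t\big(b(P_s+a_s)-\bar b\big)\diff s .
\end{equation}
Divide time into periods of a fixed length $t_0>1$. At the beginning of a period, choose $i$ by applying \eqref{eq:zi} to the current value $\mathcal E$. Move $a$ linearly to $z_i$ in one unit of time, and keep it there. If $t_0$ is large enough, the increment $\Delta\mathcal E$ over the period satisfies
\[
\mathcal E\cdot\Delta\mathcal E\le-|\mathcal E|\big(c_0(t_0-1)-\|b\|_\infty-c_0\big)\le-|\mathcal E| .
\]
Thus $|\mathcal E+\Delta\mathcal E|^2\le|\mathcal E|^2-2|\mathcal E|+C$, which gives \eqref{eq:steer}.

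Take $\bar b=0$, $t_1=0$, $a_0=y-P_0$ and $\widetilde X=P+a$. Then $\tilde u=w+\dot a-\dot{\mathcal E}$. Lemma \ref{lem:entropy} and Lemma \ref{lem:sob}(ii),(iii) show that $\kappa_{T_n}(H_n)$ is bounded above.

\paragraph{Step 2: The controlled process.} Fix an admissible pair with $[u]_\alpha<\infty$ and $m=0$, since otherwise there is nothing to prove. Constants may now depend on this pair. Let $\theta\in(0,\frac12)$. As $S_u(\{0\})=0$, there is $\psi\in C_c^\infty$ such that $U=\psi*u$ satisfies $[u-\dot U]_\alpha\le\theta$: take $\dot\psi=\rho_\eps-\rho_{1/\eps}$ with $\eps$ small. The stationary processes $U$ and $\dot U$ are square integrable.

We will let $n\to\infty$, then $\ell\to\infty$, then $\theta\to0$. We write $o(1)$ for quantities which vanish after the first two limits. Let $X^n$ be given by Lemma \ref{lem:change}, and let $\xi=u^n-\dot U$. By \eqref{eq:change}, $[\xi]_{\alpha_n,\ell}\le2\theta$ for large $n$. Since $T\kappa_T\le T'\kappa_{T'}+C(T'-T)$ for $T\le T'$, we may assume that $T=N\ell$ with $N$ an integer.

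We set $\widetilde X=\chi X^n+(1-\chi)(P+a)$ with $a_0=y-P_0$, and define $\chi$ and $a$ successively on the blocks $I_j=[j\ell,(j+1)\ell]$. Identify the current block with $I=[0,\ell]$, and let
\[
\sigma=\inf\Big\{t\ge1:\Big|\int_0^tb(X^n_s)\diff s\Big|\ge\tfrac12c_0\theta\ell\Big\}\wedge\big((1-\theta)\ell-1\big),\qquad K=[\sigma+1,\ell].
\]
The function $\chi$ rises linearly from $0$ to $1$ on $[0,1]$, equals $1$ on $[1,\sigma]$, decreases linearly to $0$ on $[\sigma,\sigma+1]$, and vanishes on $K$. The path $a$ is constant outside $K$. Let $q$ be the integral of $b(\widetilde X)$ from the beginning of the first block up to the beginning of $K$. On $K$, we use Step 1 with $\bar b=-q/|K|$.

By induction, $|\int_0^{j\ell}b(\widetilde X_t)\diff t|\le C_0$ for all $j$. Indeed, this bound at the beginning of a block gives $|q|\le C+\frac12c_0\theta\ell\le c_0|K|$ for large $\ell$. So Step 1 applies, and \eqref{eq:steer} gives the bound at the end of the block. The process $\widetilde X$ satisfies the assumptions of Lemma \ref{lem:entropy}.

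Let $A=\{\sigma<(1-\theta)\ell-1\}$. Since $X^n_0\to X_0$ in $L^2$ and $m=0$, the ergodic theorem gives $\PP(A)=o(1)$. Hence $\EE|K|\le(\theta+o(1))\ell$, and
\begin{equation}\label{eq:fcost}
\frac1T\EE\int_0^Tf(\widetilde X_t)\diff t\le\EE f(X_0)+C\theta+o(1).
\end{equation}

\paragraph{Step 3: The error on one block.} Let $e=\tilde u-\dot U+\zeta^{H_n,\ell}$. On $I$,
\[
e=\chi\xi+\zeta^{H_n,\ell}+e'+(\dot a-\dot{\mathcal E})\one_K+(1-\chi)(w-\dot U)-\bar b\one_K,
\]
where $e'$ is bounded and supported in $[0,1]\cup[\sigma,\sigma+1]$. We claim that, uniformly over the blocks,
\begin{equation}\label{eq:block}
\EE\|e\one_I\|^2\le(C\theta+o(1))\,\ell .
\end{equation}
As $\chi$ is an average of indicators of intervals, Lemma \ref{lem:sob}(i)--(iii) and \eqref{eq:zeta} bound the expected squared norms of the first four terms by $C\theta^2\ell$, $C$, $C$ and $C\,\EE|K|$ respectively.

For the fifth term, let $g=w-\dot U$. We have $[g]_{\alpha_n}\le C$ for large $n$, with $C$ independent of $\theta$. Outside $A$, the function $1-\chi$ is supported in two deterministic intervals of total length $\theta\ell+2$. So Lemma \ref{lem:sob}(i),(ii) give a contribution of at most $C(\theta\ell+2)$. On $A$, we use
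\[
\ell^{-1}\|(1-\chi)g\one_I\|^2\le C\ell^{-1}\|\zeta^{H_n,1}\one_I\|^2+C\ell^{-1}\|h\|_{\HH^1(I)}^2+C\ell^{-1}\|U\|_{\HH^1(I)}^2 .
\]
The first two terms on the right are bounded in $L^2$, by Gaussianity and by Lemma \ref{lem:confine}. The third one is a time average of a fixed integrable stationary process. The right side is thus uniformly integrable in $n$ and $\ell$, and its expectation on $A$ is $o(1)$.

For the last term, Lemma \ref{lem:sob}(iii) gives $\|\bar b\one_K\|^2\le C|q|^2|K|^{-2H_n}\le C\theta^{-1}\ell^{-2H_n}|q|^2$. Since $b(X^n)=\dot X^n-\dot B^{H_n}-\dot U-\xi$, Lemma \ref{lem:sob}(i) yields
\[
|q|\le C+\sup_I|B^{H_n}-B^{H_n}_0|+2\sup_I|U|+C\ell^{H_n}\|\xi\one_I\| .
\]
Using $\EE\sup_I|U|^2\le C_\theta\ell$, we get $\EE\|\bar b\one_K\|^2\le C\theta^{-1}(1+C_\theta\ell^{1-2H_n}+\theta^2\ell)$. This proves \eqref{eq:block}.

\paragraph{Step 4: Conclusion.} The integral $\int_0^{j\ell}e$ is the increment over $[0,j\ell]$ of $\widetilde X-\int b(\widetilde X)-Z^{H_n,\ell}-U$. Its second moment is at most $C_\theta+C\ell^{2H_n}$, for every $j$. By Lemma \ref{lem:sob}(iv) and \eqref{eq:block},
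\[
\frac1T\EE\|e\one_{[0,T]}\|^2\le C\theta+o(1).
\]
By Lemma \ref{lem:sob}(ii), \eqref{eq:zeta} and dominated convergence,
\[
\frac1T\EE\|\zeta^{H_n,\ell}\one_{[0,T]}\|^2\le\frac C\ell,\qquad\frac1T\EE\|\dot U\one_{[0,T]}\|^2\longrightarrow[\dot U]_\alpha^2\le([u]_\alpha+\theta)^2 .
\]
Recall that $\tilde u=\dot U-\zeta^{H_n,\ell}+e$. Lemma \ref{lem:entropy} and \eqref{eq:fcost} now give $\limsup_n\kappa_{T_n}(H_n)\le J_H+C\sqrt\theta$. It remains to let $\theta\to0$.\qed

\end{document}
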